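\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\af}{\alpha}
\newcommand{\Ld}{\Lambda}
\newcommand{\w}{\wedge}

\begin{document}

\title[Non-AF crossed products of noncommutative tori]
{Three roots of unity and non-AF crossed products of noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jeong and Lee proved that for every $n\geq 3$ the group $\mathbb{Z}_n$ acts
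canonically on some simple noncommutative torus $\mathcal{A}_\Theta$ of dimension
$\phi(n)$, and that $\mathcal{A}_\Theta\rtimes_\alpha\mathbb{Z}_n$ has nonzero
$K_1$-group, hence is not AF, when $n\geq 7$ is odd and $2\phi(n)\geq n+5$.
We give a short proof of this theorem. The nonzero class comes from three distinct
primitive $n$th roots of unity with product $1$, which exist by the pigeonhole
principle. The only $K$-theoretic tools are the $K$-theory of the ordinary torus and the
Pimsner--Voiculescu sequence. The same proof works for all odd $n\geq 7$ other
than $9$ and $15$, and this range is best possible.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A real skew symmetric $d\times d$ matrix $\Theta=(\theta_{kj})$ determines a
{\it noncommutative $d$-torus} $\A_\Theta$, the universal $C^*$-algebra on unitaries
$u_1,\dots,u_d$ with
$$u_ju_k=\exp(2\pi i\theta_{kj})u_ku_j$$
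(see \cite{Rf}). For $d=2$ these are the rotation algebras $\A_\theta$, on which
$\SL_2(\Z)$ acts by the automorphisms of Watatani \cite{Wt} and Brenken \cite{Br}.
In any dimension, a group of invertible integer matrices preserving $\Theta$ acts on
$\A_\Theta$ in the same way, and this is called its {\it canonical action}.

Echterhoff, L\"uck, Phillips and Walters \cite{ELPW} showed that
$\A_\theta\rtimes F$ is AF whenever $\theta$ is irrational and
$F\subset\SL_2(\Z)$ is finite. Jeong and Lee \cite{JL} found that the analogous
statement fails in higher dimensions. Their group is $\Z_n=\langle C_n\rangle$, where $C_n$
is the companion matrix of the $n$th cyclotomic polynomial, of size $d=\phi(n)$.
Their main theorem \cite[Theorem 3.6]{JL} says that
$$K_1(C^*(\Z^d\rtimes\Z_n))\neq 0\quad\text{if $n\geq 7$ is odd and $2d\geq n+5$}.$$
They also construct simple tori carrying the action \cite[Theorem 4.2]{JL}, and conclude
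that for these $n$ the crossed products are not AF.

The proof in \cite{JL} has three steps. The $K$-groups of $\A_\Theta\rtimes\Z_n$ are
identified with those of $C^*(\Z^d\rtimes\Z_n)$ by \cite[Theorem 0.3]{ELPW}. The latter are
given by a formula of Langer and L\"uck \cite{LL}, which extends work of Davis and L\"uck
\cite{DL}. Both of these steps rest on the Baum--Connes conjecture for the groups concerned,
and the proof of the formula also uses a vanishing theorem for Tate cohomology. Finally, an
invariant vector in an odd exterior power of $\Z^d$ is obtained from a partition of
$\{1,\dots,d\}$ with a prescribed difference set and a computation with wedge products
of orbit sums. Later work of He \cite{He} on abelian group actions uses the theorem
as an input and follows the same $K$-theoretic route.

The aim of this paper is a direct proof which needs none of these three steps.
It gives a little more.

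\begin{thm}{\rm (Theorem~\ref{main})}\label{thm 1}
Let $n\geq 7$ be odd and $d:=\phi(n)$. Suppose that $2d\geq n+5$ or, more generally,
that $n\neq 9,15$. Then
$$K_1(C^*(\Z^d\rtimes\Z_n))\neq 0.$$
Moreover, for every $d$-torus $\A_\Theta$ on which $\Z_n=\langle C_n\rangle$ acts
canonically, $K_1(\A_\Theta\rtimes_\af\Z_n)\neq 0$, and so
$\A_\Theta\rtimes_\af\Z_n$ is not AF.
\end{thm}

Here is the idea. There are at least $2d-n$ ways to write $1+a+b=0$ with $a,b$ units modulo
$n$, and in at most three of them two terms coincide. Hence $C_n$ has three distinct
eigenvalues with product $1$, and it fixes a nonzero vector in
$\Ld^3\Z^d\subset K_1(C(\T^d))$. This class survives in the crossed product, because the regular
representation sends it back to $n$ times itself. To treat $\A_\Theta$, we move the
class along the path $t\Theta$ {\it before} forming the crossed product. Then only
crossed products by $\Z$ occur in the deformation, and the Pimsner--Voiculescu
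sequence is enough.

The simple tori can be written down explicitly, using the area form of the plane.

\begin{thm}{\rm (Theorem~\ref{existence})}\label{thm 2}
Let $n\geq 3$, $d:=\phi(n)$, and let $\theta$ be a transcendental real number. The
$d$-torus $\A_\Theta$ with $\theta_{kj}=\theta\sin(2\pi(k-j)/n)$ is simple, and
$\Z_n=\langle C_n\rangle$ acts canonically on it.
\end{thm}

These two theorems contain the result of Jeong and Lee described above.
Theorem~\ref{thm 1} also covers values such as the odd multiples of $105$, for which
$2d<n$. Combining it with known vanishing results, one finds that the crossed product of a
simple torus by $\langle C_n\rangle$ is AF exactly when $n$ is even or
$n\in\{3,5,9,15\}$ (Corollary~\ref{AF}). This converse is a supplement. It does depend on
\cite{JL} and \cite{LL}, and it plays no part in the proofs of the two theorems.

Several ingredients are known, and we prove them so that the whole argument is visible.
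Lemma~\ref{transfer} is the usual transfer argument. It is the elementary part of the
comparison between $K_1(C^*(\Z^d\rtimes\Z_n))$ and $K_1(C^*(\Z^d))^{\Z_n}$ in
\cite[Theorem 0.1]{LL}. The deformation argument of Lemma~\ref{deformation} goes back to
Elliott \cite{El}; see \cite[Lemma 2.5]{FM} for a recent version that includes naturality.
Looking for invariant vectors through eigenvalues is also standard, and He
\cite[Section 3]{He} does so to show that there are none in odd degree for $n=9$.
The number of solutions of $1+a+b=0$ in units is Schemmel's totient; see \cite{De} for sums
of two units. What we add is the observation that this count always supplies a class in degree three,
that the two soft lemmas then finish the proof, and the resulting exact range of $n$.

Section 2 fixes notation and states the three classical results we use.
Theorem~\ref{thm 1} is proved in Section 3 and Theorem~\ref{thm 2} in Section 4.

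\section{Preliminaries}

\subsection{Noncommutative tori and canonical actions}
Let $\Theta$ be a real skew symmetric $d\times d$ matrix. We view $\A_\Theta$ as a twisted
group algebra of $\Z^d$, that is, as the universal $C^*$-algebra generated by unitaries
$l_\Theta(x)$, $x\in\Z^d$, with
$$l_\Theta(x)l_\Theta(y)=\exp(\pi i\langle\Theta x,y\rangle)\,l_\Theta(x+y).$$
Here $u_j=l_\Theta(e_j)$ for the standard basis $e_1,\dots,e_d$. The canonical action of
$$G_\Theta:=\{A\in\GL_d(\Z):A^t\Theta A=\Theta\}$$
is given by $\af_A(l_\Theta(x))=l_\Theta(Ax)$. For $\Theta=0$ we have
$\A_0=C^*(\Z^d)=C(\T^d)$, and $\A_0\rtimes_\af G=C^*(\Z^d\rtimes G)$ for each finite
$G\subset\GL_d(\Z)$.

\begin{thm}{\rm (\cite[Theorem 3.7]{Sl}, \cite[Theorem 1.9]{Ph})}\label{simple}
If for each nonzero $x\in\Z^d$ there is $y\in\Z^d$ with
$\langle\Theta x,y\rangle\notin\Z$, then $\A_\Theta$ is simple.
\end{thm}

\subsection{Companion matrices}
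Let $n\geq 3$, $d:=\phi(n)$ and $\zeta:=\exp(2\pi i/n)$. The map
$$x\mapsto\hat x:=x_1+x_2\zeta+\cdots+x_d\zeta^{d-1}$$
is a group isomorphism of $\Z^d$ onto $\Z[\zeta]\subset\C$. The companion matrix $C_n$ of the
$n$th cyclotomic polynomial is the matrix of multiplication by $\zeta$:
\begin{equation}\label{companion}
\widehat{C_nx}=\zeta\hat x .
\end{equation}
It has order $n$, and its eigenvalues are the $d$ distinct numbers $\zeta^a$, $a\in U$, where
$U$ is the set of units of the ring $\Z/n\Z$. Throughout, $\Z_n$ means the group
$\langle C_n\rangle$.

\subsection{Two facts from $K$-theory}
The first is a consequence of the K\"unneth theorem \cite{At}.

\begin{thm}\label{torus}
The ring $K^0(\T^d)\oplus K^1(\T^d)$ is the exterior algebra over $\Z$ on the classes
$[u_1],\dots,[u_d]\in K^1(\T^d)$ of the coordinate functions.
\end{thm}

For $A\in\GL_d(\Z)$, the automorphism $\af_A$ of $C(\T^d)$ comes from a homeomorphism of $\T^d$,
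so it induces a ring automorphism in $K$-theory. Since $[l_0(x)]=\sum_jx_j[u_j]$, this
automorphism is $A$ on the span $\Z^d$ of the generators. Therefore
\begin{equation}\label{exterior}
K_1(\A_0)\cong\Ld^1\Z^d\oplus\Ld^3\Z^d\oplus\cdots
\quad\text{as $\GL_d(\Z)$-modules.}
\end{equation}

\begin{thm}{\rm (Pimsner--Voiculescu \cite{PV})}\label{PV}
For an automorphism $\gamma$ of a unital $C^*$-algebra $\A$ and $i\in\Z/2\Z$, there is an exact
sequence
$$K_i(\A)\xrightarrow{1-\gamma_*}K_i(\A)\to K_i(\A\rtimes_\gamma\Z)\to
K_{i+1}(\A)\xrightarrow{1-\gamma_*}K_{i+1}(\A),$$
natural with respect to equivariant unital $*$-homomorphisms.
\end{thm}

By the five lemma, an equivariant unital $*$-homomorphism which is an isomorphism on $K_0$ and
$K_1$ induces a map of crossed products by $\Z$ with the same property.

\section{$K_1$-groups of the crossed products $\A_\Theta\rtimes_\af\Z_n$}

\noindent
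We first find an invariant class, and then show that it survives in the crossed product.

\begin{lemma}\label{triple}
Let $n\geq 7$ be odd and $d:=\phi(n)$. If $2d\geq n+5$, or more generally if $n\neq 9,15$,
then $C_n$ fixes a nonzero element of $\Ld^3\Z^d$.
\end{lemma}

\begin{proof}
Put $S:=U\cap(-1-U)\subset\Z/n\Z$. If $2d\geq n+5$, then $|S|\geq 2d-n\geq 5$, since $S$ is the
intersection of two $d$-element subsets of an $n$-element set.

For the more general hypothesis we count exactly. A residue lies in $S$ if and only if it is
neither $0$ nor $-1$ modulo each prime dividing $n$. If $n=\prod p^{r}$ is the prime
factorization, the Chinese remainder theorem gives
\begin{equation}\label{count}
|S|=\prod p^{r-1}(p-2).
\end{equation}
The factor belonging to $p^r$ is $1$ for $p^r=3$, is $3$ for $p^r=5,9$, and is at least $5$
otherwise. So $|S|\geq 5$ unless $n\in\{3,5,9,15\}$.

As $n$ is odd, each of the equations $a=1$, $-1-a=1$ and $a=-1-a$ has one solution in
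$\Z/n\Z$. Choose $a\in S$ satisfying none of them and put $b:=-1-a$. Then $1,a,b$ are
distinct units with sum zero. Eigenvectors $f_1,f_a,f_b\in\C^d$ of $C_n$ for
$\zeta,\zeta^a,\zeta^b$ are linearly independent, and $\Ld^3C_n$ multiplies
$f_1\w f_a\w f_b$ by $\zeta^{1+a+b}=1$. Thus the integer matrix $\Ld^3C_n-1$ is singular,
and it has a nonzero integer null vector.
\end{proof}

\begin{lemma}\label{transfer}
Let $\af$ be an action of a finite group $G$ on a unital $C^*$-algebra $\A$. If
$\xi\in K_1(\A)$ is fixed by $G$ and has infinite order, then its image in
$K_1(\A\rtimes_\af G)$ has infinite order.
\end{lemma}

\begin{proof}
Let $\iota:\A\to\A\rtimes_\af G$ be the inclusion. The regular representation
$\rho:\A\rtimes_\af G\to M_{|G|}(\A)$ sends the elements of $G$ to the permutation matrices
of left translation, and sends $\iota(a)$ to $\operatorname{diag}(\af_g^{-1}(a))_{g\in G}$.
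Hence, in $K_1(M_{|G|}(\A))=K_1(\A)$,
\[
\rho_*\iota_*(\xi)=\sum_{g\in G}(\af_g^{-1})_*(\xi)=|G|\,\xi .\qedhere
\]
\end{proof}

These two lemmas and (\ref{exterior}) already prove that
$K_1(C^*(\Z^d\rtimes\Z_n))\neq 0$. The next lemma is needed only for $\Theta\neq 0$.

\begin{lemma}\label{deformation}
For every real skew symmetric matrix $\Theta$ there is a $G_\Theta$-equivariant isomorphism
$K_1(\A_\Theta)\cong K_1(\A_0)$.
\end{lemma}

\begin{proof}
Write $\sigma(x,y):=\langle\Theta x,y\rangle$, and let $\Z^k\subset\Z^d$ be the span of
$e_1,\dots,e_k$. Let $\BB_k$ be the universal unital $C^*$-algebra generated by a central element
$h$ with $0\leq h\leq 1$ and unitaries $v(x)$, $x\in\Z^k$, such that
\begin{equation}\label{relation}
v(x)v(y)=\exp(\pi i\sigma(x,y)h)\,v(x+y).
\end{equation}
Fix $t\in[0,1]$. Define $\DD_k$ in the same way with the scalar $t$ in place of $h$, and let
$\ev_t:\BB_k\to\DD_k$ be the quotient map. Thus $\BB_0=C([0,1])$, $\DD_0=\C$ and
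$\DD_d=\A_{t\Theta}$.

For $k\geq 1$ we have $\BB_k=\BB_{k-1}\rtimes_\gamma\Z$, where
$$\gamma(h)=h,\qquad \gamma(v(x))=\exp(2\pi i\sigma(e_k,x)h)\,v(x).$$
Indeed, $v(e_k)$ implements $\gamma$ by (\ref{relation}). Conversely, if $w$ is the
implementing unitary of the crossed product, then the unitaries
$$v(x+me_k):=\exp(\pi im\sigma(e_k,x)h)\,v(x)w^m\qquad(x\in\Z^{k-1},\ m\in\Z)$$
satisfy (\ref{relation}), by bilinearity and skew symmetry of $\sigma$. So the universal properties
give mutually inverse maps. Likewise $\DD_k=\DD_{k-1}\rtimes\Z$, compatibly with $\ev_t$.
For $k=0$ the map $\ev_t$ is a homotopy equivalence. By Theorem~\ref{PV} and induction on $k$,
the map $\ev_t:\BB_d\to\A_{t\Theta}$ is an isomorphism on $K_0$ and $K_1$.

Finally, $G_\Theta$ acts on $\BB_d$ by $h\mapsto h$, $v(x)\mapsto v(Ax)$, and each $\ev_t$ is
equivariant. The required isomorphism is $(\ev_0)_*\circ(\ev_1)_*^{-1}$.
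\end{proof}

\begin{thm}\label{main}
Let $n\geq 7$ be odd and $d:=\phi(n)$. Suppose that $2d\geq n+5$ or, more generally,
that $n\neq 9,15$. If $\Theta$ is a real skew symmetric $d\times d$ matrix with
$C_n^t\Theta C_n=\Theta$, then $K_1(\A_\Theta\rtimes_\af\Z_n)$ has an element of infinite order.
In particular, $\A_\Theta\rtimes_\af\Z_n$ is not AF, and
$K_1(C^*(\Z^d\rtimes\Z_n))\neq 0$.
\end{thm}

\begin{proof}
By Lemma~\ref{triple} and (\ref{exterior}), $K_1(\A_0)$ has an element of infinite order fixed by
$\Z_n$. So does $K_1(\A_\Theta)$, by Lemma~\ref{deformation}. Now apply Lemma~\ref{transfer}.
The last two assertions follow because AF algebras have trivial $K_1$, and by taking $\Theta=0$.
\end{proof}

We end the section by checking that no further values of $n$ can be added. For this we quote the
theorem of Langer and L\"uck \cite[Theorem 0.1]{LL}: if a finite cyclic group $G$ acts on
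$\Z^d$ freely outside the origin, then $K_1(C^*(\Z^d\rtimes G))$ is free abelian of the same rank as
$\bigoplus_{l\geq 0}(\Ld^{2l+1}\Z^d)^G$.

\begin{prop}\label{sharp}
Let $n\geq 3$ and $d:=\phi(n)$. Then $K_1(C^*(\Z^d\rtimes\Z_n))=0$ if and only if $n$ is even or
$n\in\{3,5,9,15\}$.
\end{prop}

\begin{proof}
Theorem~\ref{main} gives the `only if' part. By (\ref{companion}), $\Z_n$ acts freely outside the
origin, so the quoted theorem applies. Diagonalizing $C_n$, we see that the rank in question is the
number of subsets of $U$ with odd cardinality and sum zero. If $n$ is even there are none, since
all units are odd.

Let $n\in\{3,5,9,15\}$ and suppose there is such a subset. Since $U$ has sum zero and $d\leq 8$ is
even, passing to the complement if necessary gives one with at most $d/2\leq 4$ elements. A unit
is nonzero, so this subset has three elements, and $n$ is $9$ or $15$. After multiplication by a
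unit it is $\{1,a,-1-a\}$ with $a\in S$. But $S=\{1,4,7\}$ for $n=9$ and $S=\{1,7,13\}$ for
$n=15$, and for each of these values of $a$ two of $1,a,-1-a$ coincide. This is a contradiction.
\end{proof}

\section{Cyclic groups acting on simple tori}

\noindent
It remains to exhibit simple tori to which Theorem~\ref{main} applies. Jeong and Lee obtain
them by averaging $C_n^t-C_n$ over the group. We use instead that $C_n$ is a rotation of
$\Z[\zeta]\subset\C$, and so preserves area.

\begin{thm}\label{existence}
Let $n\geq 3$, $d:=\phi(n)$, and let $\theta$ be a transcendental real number. Define
$\Theta=(\theta_{kj})$ by $\theta_{kj}:=\theta\sin(2\pi(k-j)/n)$ for $1\leq j,k\leq d$.
Then $C_n\in G_\Theta$ and $\A_\Theta$ is simple.
\end{thm}

\begin{proof}
For $x,y\in\Z^d$ we have
$$\langle\Theta x,y\rangle=\theta\,\operatorname{Im}\big(\overline{\hat x}\,\hat y\big),$$
as both sides equal $\theta_{kj}$ for $x=e_j$ and $y=e_k$. By (\ref{companion}) this form is
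invariant under $C_n$. If $x\neq 0$, then
$$\langle\Theta x,C_nx\rangle=\theta\,|\hat x|^2\sin(2\pi/n)$$
is $\theta$ times a nonzero algebraic number, so it is not an integer.
Theorem~\ref{simple} shows that $\A_\Theta$ is simple.
\end{proof}

This completes the proofs of Theorems~\ref{thm 1} and~\ref{thm 2}. As a supplement, we record
which of the crossed products are AF.

\begin{cor}\label{AF}
Let $n\geq 3$, and let $\Z_n=\langle C_n\rangle$ act canonically on a simple
$\phi(n)$-torus $\A_\Theta$. Then $\A_\Theta\rtimes_\af\Z_n$ is AF if and only if $n$ is even or
$n\in\{3,5,9,15\}$.
\end{cor}

\begin{proof}
The `only if' part is contained in Theorem~\ref{main}. Conversely, by
\cite[Proposition 3.4]{JL}, which rests on classification theory, the crossed product of a simple
$\A_\Theta$ by $\langle C_n\rangle$ is AF whenever $K_1(C^*(\Z^{\phi(n)}\rtimes\Z_n))=0$.
Now use Proposition~\ref{sharp}.
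\end{proof}

\end{document}
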